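\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\usepackage[sc]{mathpazo}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\overline{m}}
\newcommand{\um}{\underline{m}}

\title{A short proof of the asymptotic expansion of an optimal principal Dirichlet eigenvalue with spherical weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a weight be a positive constant on a small ball and a negative constant on the rest of a smooth bounded domain, and place the ball so as to minimize the positive principal Dirichlet eigenvalue. Ferreri and Verzini found the asymptotic expansion of the optimal eigenpair as the ball shrinks, and showed that the ball approaches the points farthest from the boundary. We give a short proof of their theorem. It rests on one coercivity inequality for the limit problem and on the mean value formula, and it needs no compactness, symmetrization or vanishing viscosity argument. It also gives explicit remainders, without passing to subsequences.
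\end{abstract}
\noindent
{\footnotesize \textbf{AMS-Subject Classification}. 49R05, 92D25, 47A75, 35B40}

\section{Introduction}

Fix a bounded domain $\Omega\subset\R^N$, $N\ge1$, of class $C^2$, and two constants $\om,\um>0$. Given a set $E\subset\Omega$ of positive measure, consider the weight $m_E=\om\chi_E-\um\chi_{\Omega\setminus E}$ and the problem
\[
\begin{cases}
-\Delta u=\lambda m_E u&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\]
Its positive principal eigenvalue is
\[
\lambda^1(E)=\min\left\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega m_Eu^2}:\ u\in H^1_0(\Omega),\ \int_\Omega m_Eu^2>0\right\},
\]
and the minimizers are the multiples of one positive eigenfunction \cite{dF}.

In the logistic model of Cantrell and Cosner \cite{CC}, $E$ is the favorable part of a habitat with lethal boundary, and a population survives exactly when its diffusion rate is less than $1/\lambda^1(E)$. This leads to minimizing $\lambda^1(E)$ among sets of given measure $\eps$. The regime $\eps\to0$ was studied under Neumann conditions in \cite{MPV,FMPV}, and under periodic ones in \cite{V}. Under Dirichlet conditions, Ferreri and Verzini treated first the case in which $E$ is required to be a ball \cite{FV}, and then arbitrary sets \cite{FV2}. This note is about the main theorem of \cite{FV}, whose notation we keep.

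Let $B^\eps(x)$ be the ball with center $x$ and measure $\eps$. For small $\eps$, set
\[
\lambda_\eps\coloneqq\min\left\{\lambda^1(B^\eps(x)):B^\eps(x)\subset\Omega\right\}.
\]
The minimum exists because the eigenvalue depends continuously on the center. Let $x_\eps$ be any optimal center and $u_\eps>0$ an associated eigenfunction, and put
\[
d_\eps\coloneqq d(x_\eps,\partial\Omega),\qquad d^*\coloneqq\max_{p\in\Omega}d(p,\partial\Omega),\qquad
k_\eps\coloneqq\eps^{1/N},\qquad\beta_\eps\coloneqq1/k_\eps .
\]
The change of variables $x=x_\eps+k_\eps y$ turns the optimal ball into $B\coloneqq B^1(0)$, and the weight into $\tilde m_0\coloneqq\om\chi_B-\um\chi_{\R^N\setminus B}$. The limit problem
\begin{equation}\label{eq:w}
-\Delta w=\tilde\lambda_0\tilde m_0w\quad\text{in }\R^N
\end{equation}
has a positive radial solution $w\in H^1(\R^N)\cap C^1(\R^N)$ for exactly one $\tilde\lambda_0>0$, and $w$ is unique up to a factor (see \cite{MPV}, or the appendix). We fix this factor in any way, for instance by $\|w\|_{L^2}=1$ or by $w(0)=1$, and we write
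\[
\mu\coloneqq\sqrt{\tilde\lambda_0\um},\qquad
\tilde\Omega_\eps\coloneqq\beta_\eps(\Omega-x_\eps),\qquad
\tilde\lambda_\eps\coloneqq k_\eps^2\lambda_\eps,\qquad
\tilde u_\eps(y)\coloneqq\frac{w(0)}{u_\eps(x_\eps)}\,u_\eps(x_\eps+k_\eps y).
\]
Thus $\tilde u_\eps\in H^1_0(\tilde\Omega_\eps)$, which we extend by zero, satisfies
\begin{equation}\label{eq:u}
-\Delta\tilde u_\eps=\tilde\lambda_\eps\tilde m_0\tilde u_\eps\quad\text{in }\tilde\Omega_\eps,\qquad\tilde u_\eps(0)=w(0).
\end{equation}
Our first step is a quantitative form of the convergence to the limit problem.

\begin{proposition}\label{prop:blowup}
There is $C>0$ such that, for all small $\eps$,
\[
0\le\tilde\lambda_\eps-\tilde\lambda_0\le Ce^{-2\mu\beta_\eps d^*}
\qquad\text{and}\qquad
\|\tilde u_\eps-w\|_{H^1(\R^N)}^2\le C(\tilde\lambda_\eps-\tilde\lambda_0).
\]
\end{proposition}

The next term of the expansion involves two objects that go back to Ni and Wei \cite{NW}. One is the orthogonal projection $P_{\tilde\Omega_\eps}w$ of $w$ onto $H^1_0(\tilde\Omega_\eps)$, for the scalar product $\int_{\R^N}(\nabla f\cdot\nabla g+\mu^2fg)$. The other is the solution $\tilde\Psi_\eps\in C^2(\Omega)\cap C(\overline\Omega)$ of
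\begin{equation}\label{eq:Psi}
\begin{cases}
-k_\eps\Delta\tilde\Psi_\eps+|\nabla\tilde\Psi_\eps|^2-\tilde\lambda_0\um=0&\text{in }\Omega,\\
\tilde\Psi_\eps(x)=-k_\eps\log w(\beta_\eps(x-x_\eps))&\text{on }\partial\Omega.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\delta_\eps\coloneqq e^{-\beta_\eps\tilde\Psi_\eps(x_\eps)}$. As $\eps\to0^+$:
\begin{itemize}
\item[(i)] $d(x_\eps,\partial\Omega)=d^*+O(k_\eps|\log k_\eps|)$;
\item[(ii)] $\tilde\Psi_\eps(x_\eps)=2\sqrt{\tilde\lambda_0\um}\;d^*+O(k_\eps|\log k_\eps|)$;
\item[(iii)] $\lambda_\eps=k_\eps^{-2}\big(\tilde\lambda_0+\Phi\,\delta_\eps+O(\delta_\eps^{3/2})\big)$, with the constant $\Phi>0$ given in \eqref{eq:Phi};
\item[(iv)] $\tilde u_\eps=P_{\tilde\Omega_\eps}w+\delta_\eps\phi_\eps$, where $\phi_\eps\in H^2(\tilde\Omega_\eps)$ and $\|\phi_\eps\|_{H^2(\tilde\Omega_\eps)}\le C$.
\end{itemize}
\end{theorem}

Along subsequences, and with the remainders $o(1)$ in (i), (ii) and $o(\delta_\eps)$ in (iii), this is \cite[Thm.~1.3]{FV}. Part (iv) is established in \cite[Sect.~6]{FV} with the normalization $\tilde u_\eps(0)=w(0)$, as here. The normalization matters: see Remark \ref{rem:L2}.

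The proof in \cite{FV} begins with a blow-up analysis, which uses concentration-compactness and the equality case of the P\'olya--Szeg\H{o} inequality. It then takes the asymptotics of \eqref{eq:Psi} from the vanishing viscosity analysis in \cite{NW}, bounds $\phi_\eps$ by contradiction, and deduces (i) at the end.

We go in the opposite order. Since $\tilde u_\eps$ vanishes outside $\tilde\Omega_\eps$, Proposition \ref{prop:blowup} shows that $\tilde\lambda_\eps-\tilde\lambda_0$ controls the mass of $w$ outside $\tilde\Omega_\eps$. This gives (i) at once. Green's identity then gives (iii), and (ii) follows from (iii), so the asymptotics of \eqref{eq:Psi} need no separate study. The inequality behind Proposition \ref{prop:blowup}, used once more, gives (iv).

The tools are not new. That inequality (Lemma \ref{lem:coercive}) is an elementary instance of the Poincar\'e type inequality for critical Schr\"odinger forms of Pinchover and Tintarev \cite{PT}, and we derive it from the classical ground state representation. Locating a concentration point by direct energy estimates, in place of the analysis of \cite{NW}, is an idea of del Pino and Felmer \cite{dPF} for semilinear problems. Quantitative stability for the limit problem, with respect to the shape of the favorable set, is used in \cite{FV2,FMPV}; we need stability only with respect to the function.

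Section \ref{sec:prel} contains the two preliminary lemmas. Proposition \ref{prop:blowup} is proved in Section \ref{sec:above}, part (i) of the theorem in Section \ref{sec:below}, and the other parts in Section \ref{sec:exp}. The appendix constructs $w$.

\subsection*{Notation}
\begin{itemize}
\item $B_r(z)$ is the ball of radius $r$ centered at $z$, $B_r=B_r(0)$, and $\rho$ is the radius of $B$.
\item Functions in $H^1_0$ are extended by zero. Integrals with no domain are over $\R^N$.
\item $\|v\|^2\coloneqq\int(|\nabla v|^2+\mu^2v^2)$, and $\kappa\coloneqq\tilde\lambda_0(\om+\um)$, so that $\tilde\lambda_0\tilde m_0=\kappa\chi_B-\mu^2$.
\item In the proofs $\eps$ is small, and we abbreviate
\[
u=\tilde u_\eps,\quad P=P_{\tilde\Omega_\eps}w,\quad\eta=\tilde\lambda_\eps-\tilde\lambda_0,\quad\delta=\delta_\eps,\quad k=k_\eps,\quad\beta=\beta_\eps.
\]
\item The constants $c,C>0$, and those in $O(\cdot)$, depend only on $\Omega$, $\om$, $\um$ and $w$.
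\end{itemize}

\section{Preliminaries}\label{sec:prel}

Outside $B$, the function $w$ is a radial $H^1$ solution of $\Delta w=\mu^2w$. It is therefore a multiple of $|y|^{-\nu}K_\nu(\mu|y|)$, where $\nu=N/2-1$ and $K_\nu$ is the modified Bessel function. Since $K_\nu(t)\sim\sqrt{\pi/(2t)}\,e^{-t}$ as $t\to+\infty$ \cite[9.7.2]{AS},
\begin{equation}\label{eq:decay}
c\,(1+|y|)^{1-N}e^{-2\mu|y|}\le w(y)^2\le C\,(1+|y|)^{1-N}e^{-2\mu|y|}\qquad\text{in }\R^N.
\end{equation}

We recall the mean value formula for the equation $\Delta v=av$. It involves the entire function
\[
M(t)\coloneqq\sum_{j\ge0}\frac{\Gamma(N/2)}{j!\,\Gamma(j+N/2)}\left(\frac t4\right)^j .
\]

\begin{lemma}\label{lem:mean}
Let $a\in\R$, and let $v\in L^2(B_r)$ solve $\Delta v=av$ in $B_r$. For every bounded radial function $f$,
\[
\int_{B_r}vf=v(0)\int_{B_r}M(a|y|^2)f(y)\,dy .
\]
\end{lemma}
\begin{proof}
The spherical mean of $v$ is a smooth radial solution of the same equation, and such a solution is determined by its value at the origin. Hence it equals $v(0)M(a|y|^2)$. Now integrate in polar coordinates.
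\end{proof}

For $v,z\in H^1(\R^N)$ define
\[
Q(v,z)\coloneqq\int\big(\nabla v\cdot\nabla z-\tilde\lambda_0\tilde m_0vz\big),\qquad
Q(v)\coloneqq Q(v,v),\qquad
\ell(v)\coloneqq\int_B\frac vw .
\]
Equation \eqref{eq:w} says that $Q(w,\cdot)=0$. In particular $\int\tilde m_0w^2=\tilde\lambda_0^{-1}\int|\nabla w|^2>0$.

\begin{lemma}\label{lem:coercive}
If $g$ is Lipschitz with compact support, then
\begin{equation}\label{eq:gs}
Q(gw)=\int w^2|\nabla g|^2 .
\end{equation}
Moreover, every $v\in H^1(\R^N)$ satisfies $Q(v)\ge0$ and
\begin{equation}\label{eq:coercive}
\|v\|^2\le C\big(Q(v)+\ell(v)^2\big).
\end{equation}
\end{lemma}
\begin{proof}
From $|\nabla(gw)|^2=\nabla w\cdot\nabla(g^2w)+w^2|\nabla g|^2$ we get $Q(gw)=Q(w,g^2w)+\int w^2|\nabla g|^2$, which is \eqref{eq:gs}.

By density, it suffices to prove the other claims for $v\in C_c^\infty(\R^N)$. Put $g=v/w$. Then $Q(v)\ge0$ by \eqref{eq:gs}. On $B$ the function $w$ lies between two positive constants, so the Poincar\'e--Wirtinger inequality in $B$ gives
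\[
\int_Bv^2\le C\int_Bg^2\le C\left(\int_B|\nabla g|^2+\Big(\int_Bg\Big)^2\right)\le C\big(Q(v)+\ell(v)^2\big).
\]
Since $\|v\|^2=Q(v)+\kappa\int_Bv^2$, this proves \eqref{eq:coercive}.
\end{proof}

\section{Estimate from above and convergence in \texorpdfstring{$H^1(\R^N)$}{H1}}\label{sec:above}

In terms of $Q$, the equation in \eqref{eq:u} reads
\begin{equation}\label{eq:Qu}
Q(u,v)=\eta\int\tilde m_0uv\qquad\text{for all }v\in H^1_0(\tilde\Omega_\eps).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:blowup}]
Take $v=u$ in \eqref{eq:Qu}. Since $Q(u)\ge0$ and $\int\tilde m_0u^2>0$, we have $\eta\ge0$.

Next, choose $q\in\Omega$ with $d(q,\partial\Omega)=d^*$, and set $R=\beta d^*$ and $g(y)=\min\{1,(R-|y|)^+\}$. The function $x\mapsto(gw)(\beta(x-q))$ belongs to $H^1_0(\Omega)$, and $\int\tilde m_0(gw)^2\to\int\tilde m_0w^2>0$ as $\eps\to0$. We use it as a test function for $\lambda^1(B^\eps(q))$, which is at least $\lambda_\eps$. By \eqref{eq:gs} and \eqref{eq:decay},
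\[
\eta\le\frac{Q(gw)}{\int\tilde m_0(gw)^2}\le C\int_{B_R\setminus B_{R-1}}w^2\le Ce^{-2\mu R}.
\]
This is the first claim. In particular, $\eta\to0$.

In $B$ we have $\Delta u=-\tilde\lambda_\eps\om u$ and $\Delta w=-\tilde\lambda_0\om w$, and $u(0)=w(0)$. Lemma \ref{lem:mean} with $f=1/w$ gives
\begin{equation}\label{eq:ell}
\ell(u-w)=w(0)\int_B\frac{M(-\tilde\lambda_\eps\om|y|^2)-M(-\tilde\lambda_0\om|y|^2)}{w(y)}\,dy=O(\eta),
\end{equation}
because $M$ is locally Lipschitz. Also, by $Q(w,\cdot)=0$ and \eqref{eq:Qu},
\[
Q(u-w)=Q(u)=\eta\int\tilde m_0u^2\le C\eta\big(1+\|u-w\|^2\big).
\]
Hence \eqref{eq:coercive} yields $\|u-w\|^2\le C\eta\,(1+\|u-w\|^2)+C\eta^2$. As $\eta\to0$, we conclude that $\|u-w\|^2\le C\eta$.
\end{proof}

\section{Estimate from below}\label{sec:below}

\begin{proposition}\label{prop:below}
For all small $\eps$, $\;\tilde\lambda_\eps-\tilde\lambda_0\ge c\,k_\eps^{N-1}e^{-2\mu\beta_\eps d_\eps}$.
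\end{proposition}
\begin{proof}
Being of class $C^2$, the domain $\Omega$ satisfies a uniform exterior ball condition. So, for small $\eps$, a ball of radius $k$ disjoint from $\Omega$ touches $\partial\Omega$ at a point nearest to $x_\eps$. After rescaling, we obtain a ball $B_1(z)$ that is disjoint from $\tilde\Omega_\eps$ and contained in $B_{\beta d_\eps+2}$. As $u=0$ in $B_1(z)$, Proposition \ref{prop:blowup} and \eqref{eq:decay} give
\[
C\eta\ge\int(u-w)^2\ge\int_{B_1(z)}w^2\ge c\,(3+\beta d_\eps)^{1-N}e^{-2\mu(\beta d_\eps+2)}.
\]
The claim follows since $3+\beta d_\eps\le C/k$.
\end{proof}

Taking logarithms in Propositions \ref{prop:blowup} and \ref{prop:below}, we find
\begin{equation}\label{eq:log}
2\mu d^*-Ck\;\le\;-k\log\eta\;\le\;2\mu d_\eps+Ck|\log k| .
\end{equation}
Since $d_\eps\le d^*$, this proves part (i) of Theorem \ref{thm:main}.

\section{Expansion of the optimal eigenpair}\label{sec:exp}

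Let $h\coloneqq w-P$. By the definition of the projection,
\[
-\Delta h+\mu^2h=0\quad\text{in }\tilde\Omega_\eps,\qquad h=w\quad\text{on }\partial\tilde\Omega_\eps .
\]
Thus $h$ is smooth in $\tilde\Omega_\eps$, continuous up to the boundary, and positive by the maximum principle. The substitution $h(y)=\exp(-\beta\tilde\Psi_\eps(x_\eps+ky))$ transforms this linear problem into \eqref{eq:Psi}, and conversely. Hence \eqref{eq:Psi} has exactly one solution, and
\[
\delta=h(0).
\]

By part (i), $B_{4\rho}\subset\tilde\Omega_\eps$ for small $\eps$. Harnack's inequality \cite[Thm.~8.20]{GT} states that positive solutions of $\Delta h=\mu^2h$ in $B_{4\rho}$ satisfy $\sup_Bh\le C\inf_Bh$. Therefore
\begin{equation}\label{eq:harnack}
0<h\le C\delta\qquad\text{in }B.
\end{equation}
Finally, subtracting the equation of $h$ from \eqref{eq:w} gives $-\Delta P+\mu^2P=\kappa\chi_Bw$ in $\tilde\Omega_\eps$, that is,
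\begin{equation}\label{eq:QP}
Q(P,v)=\kappa\int_Bhv\qquad\text{for all }v\in H^1_0(\tilde\Omega_\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii) and (iii)]
Take $v=P$ in \eqref{eq:Qu} and $v=u$ in \eqref{eq:QP}. Since $Q$ is symmetric,
\begin{equation}\label{eq:green}
\eta\int\tilde m_0uP=\kappa\int_Bhu .
\end{equation}
As $P$ is the element of $H^1_0(\tilde\Omega_\eps)$ closest to $w$, Proposition \ref{prop:blowup} gives $\|P-w\|\le\|u-w\|\le C\sqrt\eta$. Hence
\[
\int\tilde m_0uP=\int\tilde m_0w^2+O(\sqrt\eta).
\]
On the other side, by \eqref{eq:harnack} and Lemma \ref{lem:mean} with $f=w$,
\[
\int_Bhu=\int_Bhw+O(\delta\sqrt\eta)=\delta\left(\int_BM(\mu^2|y|^2)w(y)\,dy+O(\sqrt\eta)\right).
\]
So \eqref{eq:green} becomes $\eta=\Phi\delta\,(1+O(\sqrt\eta))$, where
\begin{equation}\label{eq:Phi}
\Phi\coloneqq\frac{\kappa\int_BM(\mu^2|y|^2)w(y)\,dy}{\int\tilde m_0w^2}>0 .
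\end{equation}
Since $\eta\to0$, we get $c\delta\le\eta\le C\delta$, and (iii) follows. Moreover,
\[
\tilde\Psi_\eps(x_\eps)=-k\log\delta=-k\log\eta+O(k),
\]
so (ii) follows from \eqref{eq:log} and $d_\eps\le d^*$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\phi\coloneqq(u-P)/\delta\in H^1_0(\tilde\Omega_\eps)$. By \eqref{eq:Qu} and \eqref{eq:QP},
\begin{equation}\label{eq:phi}
-\Delta\phi-\tilde\lambda_0\tilde m_0\phi=F\quad\text{in }\tilde\Omega_\eps,\qquad
F\coloneqq\frac\eta\delta\,\tilde m_0u-\kappa\chi_B\frac h\delta .
\end{equation}
The bounds $\eta\le C\delta$, $\|u\|\le C$ and \eqref{eq:harnack} show that $\|F\|_{L^2}\le C$. Hence $Q(\phi)=\int F\phi\le C\|\phi\|$. Also, $\delta\,\ell(\phi)=\ell(u-w)+\ell(h)=O(\delta)$ by \eqref{eq:ell} and \eqref{eq:harnack}. Now \eqref{eq:coercive} gives $\|\phi\|^2\le C\|\phi\|+C$. Thus $\|\phi\|\le C$, and then $\|\Delta\phi\|_{L^2(\tilde\Omega_\eps)}\le C$ by \eqref{eq:phi}.

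In the fixed $C^2$ domain $\Omega$, every $v\in H^1_0(\Omega)$ with $\Delta v\in L^2(\Omega)$ belongs to $H^2(\Omega)$ and satisfies
\[
\|D^2v\|_{L^2(\Omega)}\le C\|\Delta v\|_{L^2(\Omega)},
\]
by \cite[Thm.~8.12]{GT} and Poincar\'e's inequality. Both sides scale in the same way under dilations, so the inequality holds in $\tilde\Omega_\eps$ with the same constant. Applying it to $\phi$ proves (iv).
\end{proof}

\begin{remark}
By Lemma \ref{lem:mean}, the numerator in \eqref{eq:Phi} is the constant called $\gamma$ in \cite{FV}, so $\Phi=\gamma/\int\tilde m_0w^2$. The formula displayed in Proposition 5.5 of the arXiv version of \cite{FV} has an extra factor $2$, but the computation in its proof agrees with \eqref{eq:Phi}.
\end{remark}

\begin{remark}\label{rem:L2}
Part (iv) would be false if both $w$ and the rescaled eigenfunction were normalized in $L^2$. Indeed, suppose $\|w\|_{L^2}=\|v\|_{L^2}=1$. Since $P\ge0$ and $h>0$, Lemma \ref{lem:mean} gives
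\[
2\|v-P\|_{L^2}\ge1-\|P\|_{L^2}^2=\int h(w+P)\ge\int_{B_{\beta d_\eps}}hw
=\delta\int_{B_{\beta d_\eps}}M(\mu^2|y|^2)w(y)\,dy\ge c\beta\delta .
\]
The last step uses (i), \eqref{eq:decay}, and the fact that $M(\mu^2r^2)$, a multiple of $r^{-\nu}I_\nu(\mu r)$, grows like $r^{(1-N)/2}e^{\mu r}$ \cite[9.7.1]{AS}.
\end{remark}

\section{Appendix}

Here we construct $(\tilde\lambda_0,w)$; the facts on Bessel functions are in \cite[Ch.~9]{AS}. For $\lambda>0$, the functions
\[
a_\lambda(r)=M(-\lambda\om r^2),\qquad b_\lambda(r)=r^{-\nu}K_\nu\big(\sqrt{\lambda\um}\,r\big)
\]
are radial solutions of $-\Delta v=\lambda\tilde m_0v$ inside and outside $B$, respectively. The first is a multiple of $r^{-\nu}J_\nu(\sqrt{\lambda\om}\,r)$, so there is a least $\Lambda>0$ with $a_\Lambda(\rho)=0$, and $a_\Lambda'(\rho)<0$. For $0<\lambda<\Lambda$ we have $a_\lambda>0$ on $[0,\rho]$, and the function
\[
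G(\lambda)\coloneqq\frac{a_\lambda'(\rho)}{a_\lambda(\rho)}-\frac{b_\lambda'(\rho)}{b_\lambda(\rho)}
=\frac{a_\lambda'(\rho)}{a_\lambda(\rho)}+\sqrt{\lambda\um}\;\frac{K_{\nu+1}(\sqrt{\lambda\um}\,\rho)}{K_\nu(\sqrt{\lambda\um}\,\rho)}
\]
is continuous and tends to $-\infty$ as $\lambda\uparrow\Lambda$. As $\lambda\downarrow0$ its first term is $O(\lambda)$. The second is at least $\sqrt{\lambda\um}$, because $K_\nu(t)=\int_0^\infty e^{-t\cosh s}\cosh(\nu s)\,ds$ and $\nu+1\ge|\nu|$. Thus $G>0$ near $0$, and $G$ vanishes at some $\tilde\lambda_0\in(0,\Lambda)$. Gluing $a_{\tilde\lambda_0}$ to the appropriate multiple of $b_{\tilde\lambda_0}$ at $r=\rho$ gives a positive radial solution $w\in H^1(\R^N)\cap C^1(\R^N)$ of \eqref{eq:w}.

Lemma \ref{lem:coercive} applies to any such pair. It shows that $\tilde\lambda_0$ is the minimum of $\int|\nabla v|^2/\int\tilde m_0v^2$ among $v\in H^1(\R^N)$ with $\int\tilde m_0v^2>0$, so $\tilde\lambda_0$ is unique. If $v$ is a minimizer, then \eqref{eq:coercive} applied to $v-\ell(v)w$ gives $v=\ell(v)w$, so $w$ is unique up to a factor.

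\end{document}
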